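\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\nbar{\bar n}
\def\rs{\sqrt{s}}
\def\asoft{\alpha_{\text{soft}}}
\def\ksoft{k_{\text{soft}}}
\def\nsoft{\nbar_{\text{soft}}}
\def\ksemi{k_{\text{semi-hard}}}
\def\nsemi{\nbar_{\text{semi-hard}}}
\def\ktot{k_{\text{total}}}
\def\ntot{\nbar_{\text{total}}}

\begin{document}

\title{Exact thresholds for moment oscillations and clan structure in the
superposition of soft and semi-hard components in hadron-hadron collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation structure of the weighted superposition of two Pascal
(negative binomial) multiplicity distributions is studied at all orders,
without choosing a scenario for its parameters. In the parameter region
relevant at LHC energies there is an explicit critical fraction of soft
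events: up to it every $H_q$ moment is positive, above it the $H_q$ change
sign infinitely often. A second critical fraction decides whether the total
distribution has a clan structure, and has a closed form in the KNO limit.
In the Giovannini--Ugoccioni scenario with strong KNO scaling violation the
oscillations end near 5 TeV, where 45 percent of the events are still soft.
\end{abstract}

\section{Introduction}

Charged particle multiplicity distributions (MDs) in hadron-hadron collisions
develop a shoulder above ISR energies and depart from KNO scaling. Both facts
are usually described by adding two Pascal, or negative binomial,
distributions, one for soft and one for semi-hard events \cite{Fug}. A
superposition of this kind can also produce sign oscillations in the ratio
$H_q$ of factorial cumulants to factorial moments \cite{GLU}.

Giovannini and Ugoccioni \cite{GU} extrapolated this description to the TeV
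region in three scenarios, and favoured the one with strong KNO scaling
violation. They evaluated the $H_q$ at selected energies and saw the
oscillations fade, most quickly in that scenario. They attributed the fading
to the dominance of a single Pascal distribution, reached as the soft fraction
$\asoft$ tends to zero. From the presence of oscillations they also concluded
that clans \cite{GVH} cannot be defined for the total MD.

Strong KNO scaling violation in wide pseudorapidity intervals has since been
observed \cite{CMS}, and two-component fits are in regular use at the LHC
\cite{Ghosh,ALICE,MFN}. The fitted parameters do not follow any of the three
scenarios in detail \cite{MFN}. Statements valid for whole regions of parameter
space are therefore more useful than further extrapolations.

The closest analytic work is by Dremin \cite{Dremin}, who gave the cumulants of
the superposition up to order five. Combinants have been evaluated for
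particular two- and three-component fits \cite{Zb,RWW}. It is also known that
cumulants of high order are governed by the nearest zeros and singularities of
the generating function \cite{Flindt,Kambly}. This principle does not say
where the zeros are, nor what happens at finite order. In probability theory
the existence of clans is called infinite divisibility. Scale mixtures of gamma
distributions of shape $k$ were studied from this point of view by Steutel
\cite{Steutel}, and Kristiansen \cite{Kris} proved that they are all infinitely
divisible exactly when $k\le2$. The fitted values of $\ksemi$ considered below
exceed 2. We know of no earlier necessary and sufficient condition in that
range, either for the positivity of all $H_q$ or for the existence of clans.

This paper provides such conditions. For arbitrary parameters we find the
weights for which the oscillations persist (Theorem~\ref{th:osc}). Our main
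result (Theorem~\ref{th:pos}) is that, under one simple inequality, there is
otherwise no negative value \emph{at any order}. Suppose that the semi-hard
component has the longer tail. Then the inequality holds for the $H_q$ if
$\nsemi\ge2\nsoft$, as assumed in \cite{GU}, and it holds for both the $H_q$
and the combinants if $\ksemi\ge\ksoft$. In the latter case, for $\ksemi>2$,
two explicit numbers $0<\alpha_W<\alpha_H<1$ separate three regimes:
\begin{enumerate}
\item[1.] $\asoft\le\alpha_W$: all $H_q$ are positive and the total MD has a
clan structure.
\item[2.] $\alpha_W<\asoft\le\alpha_H$: all $H_q$ are positive, but the
combinants change sign infinitely often and there are no clans.
\item[3.] $\asoft>\alpha_H$: the $H_q$ and the combinants both change sign
infinitely often.
\end{enumerate}
For $\ksemi\le2$ only the first regime occurs.

As in the extrapolations of \cite{GU}, all moments refer to the untruncated MD.
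We do not predict the energy dependence of the parameters, and we make no new
fit.

\section{$H_q$ moments and combinants of the weighted superposition}

\subsection{Reduction to a single function}

Let the components have parameters $\nbar_i,k_i>0$, and put $b_i=\nbar_i/k_i$.
The generating function is
\begin{equation}
 G(z)=\sum_nP_nz^n=\alpha\,[1+b_1(1-z)]^{-k_1}
      +(1-\alpha)\,[1+b_2(1-z)]^{-k_2},              \label{eq:G}
\end{equation}
with $0<\alpha<1$. We number the components so that $b_1<b_2$, which means that
the second has the longer tail,\footnote{If $b_1=b_2$ and $k_1\ne k_2$, factor
out the component with the smaller $k_i$. What remains has the form
\eqref{eq:g} with $m=0$, $k=|k_2-k_1|$ and arbitrary $\rho$. The Lemma and
Theorems~\ref{th:osc} and \ref{th:pos} include the case $m=0$.} and we write
\[
 m=k_1,\qquad k=k_2 .
\]
Normally component 2 is the semi-hard one, and $\alpha=\asoft$.

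The factorial moments $F_q$ and factorial cumulants $K_q$ are the derivatives of
$G$ and $\ln G$ at $z=1$, and $H_q=K_q/F_q$. The combinants $W_q$ are defined by
$\ln G(z)=\ln P_0+\sum_{q\ge1}W_qz^q$. We thus need the expansion of $\ln G$
about $z_0=1$ and about $z_0=0$. In the variable
$w=b_2(z-z_0)/[1+b_2(1-z_0)]$, the function $G$ is in both cases a constant
multiple of
\begin{equation}
 g(w)=(1-w)^{-k}+c\,(1-\rho w)^{-m},\qquad 0<\rho<1,\quad c>0 .  \label{eq:g}
\end{equation}
Define $\lambda_q$ by
\begin{equation}
 \ln g(w)=\ln(1+c)+\sum_{q\ge1}\lambda_q\,\frac{w^q}{q}.
\end{equation}
For $z_0=1$ we have
\begin{equation}
 \rho=\frac{b_1}{b_2},\qquad c=\frac{\alpha}{1-\alpha},\qquad
 K_q=(q-1)!\,b_2^q\,\lambda_q ,                       \label{eq:dictH}
\end{equation}
and for $z_0=0$
\begin{equation}
 \rho=\frac{b_1(1+b_2)}{b_2(1+b_1)},\qquad
 c=\frac{\alpha}{1-\alpha}\,\frac{(1+b_2)^k}{(1+b_1)^m},\qquad
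 W_q=\Bigl(\frac{b_2}{1+b_2}\Bigr)^q\frac{\lambda_q}{q}.   \label{eq:dictW}
\end{equation}
Both problems concern the sign of $\lambda_q$. Component 1 alone would give
$\lambda_q=m\rho^q$, and component 2 alone $\lambda_q=k$.

We shall use the functions
\begin{equation}
 E(w)=\frac{(1-\rho w)^m}{(1-w)^k},\qquad f(w)=\frac{c}{E(w)},
\end{equation}
with principal branches, in terms of which
\begin{equation}
 g=(1-w)^{-k}(1+f)=(1-\rho w)^{-m}(c+E).              \label{eq:fact}
\end{equation}

\subsection{Zeros of the generating function}

Put $\epsilon=(1-\rho)/(1+\rho)$. For $0\le\tau<\pi/2$ define
\begin{equation}
\begin{gathered}
 \zeta(\tau)=\arctan(\epsilon\tan\tau),\qquad
 y(\tau)=(k-m)\tau+m\,\zeta(\tau),\\
 \gamma(\tau)=\frac{(1+\rho)^m}{2^k\cos^{k-m}\tau\,\cos^m\zeta(\tau)} .
\end{gathered}                                        \label{eq:yg}
\end{equation}
At the point $w=e^{i(\pi-2\tau)}$ of the unit circle,
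\begin{equation}
 1-w=2\cos\tau\;e^{-i\tau},\qquad
 1-\rho w=(1+\rho)\frac{\cos\tau}{\cos\zeta}\;e^{-i(\tau-\zeta)},\qquad
 E=\gamma\,e^{iy}.                                    \label{eq:circle}
\end{equation}
The derivative $d\zeta/d\tau=\epsilon/(\cos^2\tau+\epsilon^2\sin^2\tau)$ is
increasing, so $\zeta$ and $y$ are convex. Also $y(0)=0$, and $y\to k\pi/2$ as
$\tau\to\pi/2$.

We attach intervals to odd integers $\ell$ as follows. If $0<\ell<k/2$, the
equation $y(\tau)=\ell\pi$ has one root $\tau_\ell$, and we set
$I_\ell=(\gamma(\tau_\ell),\infty)$. If $\min y<\ell\pi<0$ it has two roots, and
$I_\ell$ is the open interval between the two values of $\gamma$ at these roots.
Let $\mathcal O$ be the union of these finitely many intervals.

\begin{lemma}
The function $g$ has a zero in $|w|<1$ if and only if $c\in\mathcal O$. Each
$I_\ell$ containing $c$ contributes exactly one conjugate pair of zeros. Zeros
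on $|w|=1$ occur only for the finitely many values $c=\gamma(\tau)$ with
$y(\tau)$ an odd multiple of $\pi$. All these zeros are simple and non-real.
\end{lemma}

\begin{proof}
The zeros are the solutions of $f=-1$. None is real, because $f\ge0$ on
$[-1,1]$. The derivative $(\ln f)'=m\rho/(1-\rho w)-k/(1-w)$ vanishes at most at
one point, which is real. Hence the zeros are simple. The statement about the
circle follows from \eqref{eq:circle}.

In the upper half-plane take as coordinates the angles
\begin{equation}
 \tau=-\arg(1-w),\qquad \delta=-\arg(1-\rho w),\qquad 0<\delta<\tau<\pi,
                                                      \label{eq:angles}
\end{equation}
which give the directions of $w$ seen from $1$ and from $1/\rho$. The equation
$f=-1$ becomes
\begin{equation}
 k\tau-m\delta=\ell\pi\quad(\ell\text{ odd}),\qquad |f|=1 .  \label{eq:level}
\end{equation}
At fixed $\tau$, the angle $\delta$ increases from zero as $w$ moves away from
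$1$. By \eqref{eq:circle} the upper half of the unit disc is therefore the
region $0<\tau<\pi/2$, $0<\delta<\tau-\zeta(\tau)$. This region is convex, so
each straight line in \eqref{eq:level} meets it in at most one open segment.
Along the segment $\ln f$ has constant imaginary part and non-zero derivative,
so $|f|$ is strictly monotonic. The segment contains one zero if $1$ lies
strictly between the end values of $|f|$, and none otherwise.

For $\ell\ge k/2$ there is no segment. For $0<\ell<k/2$ one end is at
$(\tau,\delta)=(\ell\pi/k,0)$, where $w=1$ and $f=0$. The other end is on the
circle, where $|f|=c/\gamma(\tau_\ell)$. For $\ell<0$ a segment exists exactly
when $\min y<\ell\pi$, and both its ends are on the circle. In each case the
condition for a zero is $c\in I_\ell$.
\end{proof}

\section{The critical fraction of soft events}

\subsection{Persistent oscillations}

We first combine the Lemma with the standard singularity argument
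\cite{Flindt,Kambly}. No restriction on the parameters is needed.

\begin{theorem}\label{th:osc}
Let $w_j$ be the zeros of $g$ in $|w|\le1$. As $q\to\infty$,
\begin{equation}
 \lambda_q=k-\sum_j w_j^{-q}+o(1).                    \label{eq:asym}
\end{equation}
If $c\in\mathcal O$, then $\lambda_q$ changes sign infinitely often, with
exponentially growing amplitude. If $c\notin\mathcal O$ and no zero lies on the
circle, then $\lambda_q\to k$.
\end{theorem}

\begin{proof}
By \eqref{eq:fact},
\[
 \sum_{q\ge1}\lambda_qw^q=\frac{kw}{1-w}+\sum_j\frac{w}{w-w_j}
   +\Bigl[\frac{wf'}{1+f}-\sum_j\frac{w}{w-w_j}\Bigr].
\]
The bracket is analytic on the closed disc except at $w=1$, where it is
$O(1+|1-w|^{k-1})$. This is integrable, so Cauchy's formula for its Taylor
coefficients can be moved to the unit circle. The coefficients then tend to zero
by the Riemann--Lebesgue lemma, which proves \eqref{eq:asym}.

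If $c\in\mathcal O$, let $r=\min|w_j|<1$. Then $r^q\lambda_q=-t_q+o(1)$, where
$t_q$ is the sum of $(r/w_j)^q$ over the zeros of modulus $r$. These zeros are
distinct, non-real and come in conjugate pairs. Hence $t_q$ is real and bounded,
its average over $q$ is zero, and the average of $t_q^2$ is positive. It follows
that $\limsup t_q>0>\liminf t_q$.
\end{proof}

\subsection{Positivity at every order}

Theorem~\ref{th:osc} still allows any finite number of negative values when
$c\notin\mathcal O$. We now exclude them under the hypothesis
\begin{equation}
 a\equiv k-\frac{2m\rho}{1+\rho}>0 ,                  \label{eq:C}
\end{equation}
which always holds if $m\le k$. Since $a=k-m+m\epsilon$ is the slope of the
convex function $y$ at $\tau=0$, we have $dy/d\tau\ge a$. Negative $\ell$ then
do not occur, and $\mathcal O=(c_*,\infty)$ with
\begin{equation}
 c_*=\min\{\gamma(\tau_\ell):\ \ell\text{ odd},\ 0<\ell<k/2\}.  \label{eq:cstar}
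\end{equation}
For $k\le2$ we set $c_*=\infty$.

\begin{theorem}\label{th:pos}
Assume \eqref{eq:C}. If $c\le c_*$, then
\begin{equation}
 m\rho^q\le\lambda_q\le m\rho^q+2k\qquad\text{for every }q\ge1 .
                                                      \label{eq:bounds}
\end{equation}
If $c>c_*$, then $\lambda_q$ changes sign infinitely often.
\end{theorem}

For integers $m\le k$ the function $g$ is rational, and \eqref{eq:bounds}
follows by comparing its zeros with its poles, in the manner of \cite{Steutel}.
Fitted parameters are not integers, and strong KNO scaling violation leads to
$m>k$. We show instead that the phase of $c+E$ is monotonic on the unit circle.
The idea of following the curve $E$ around the point $-c$ is borrowed from
Nyquist's stability criterion \cite{Nyq}.

\begin{proof}
The second statement is contained in Theorem~\ref{th:osc}. For the first, write
$h=\ln(c+E)=\sum_qh_qw^q$. By \eqref{eq:fact}, $\lambda_q=m\rho^q+qh_q$, so we
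must prove $0\le qh_q\le2k$.

\medskip\noindent\emph{The case $k\le2$.}
Hypothesis \eqref{eq:C} implies $m\rho<k$. Consecutive Taylor coefficients of
$(1-\rho w)^{-m/k}$ differ by the factor $\rho(n+m/k)/(n+1)\le1$. Hence
$(1-w)(1-\rho w)^{-m/k}=1-S_0(w)$, where $S_0$ has non-negative coefficients and
no constant term. Since $k/2\le1$, the same is true of $S=1-(1-S_0)^{k/2}$. Now
$E=(1-S)^{-2}$, and with $\sigma=1+i/\sqrt c$,
\[
 c+E=(1+c)\,\frac{(1-S/\sigma)(1-S/\bar\sigma)}{(1-S)^2},\qquad
 h=\ln(1+c)+\sum_{n\ge1}\bigl(2-2\,\mathrm{Re}\,\sigma^{-n}\bigr)\frac{S^n}{n}.
\]
Each factor $2-2\,\mathrm{Re}\,\sigma^{-n}$ lies between $0$ and $4$, and
$4\sum_nS^n/n=2\ln E$. Therefore $0\le qh_q\le2(k-m\rho^q)$.

\medskip\noindent\emph{The case $k>2$.}
By continuity we may take $c<c_*$. On the upper unit semicircle put
$T=\tan\tau$, and let a prime now denote $d/dT$. From \eqref{eq:circle},
\begin{align*}
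 E&\equiv X+iY=\gamma(0)\,(1+iT)^{k-m}(1+i\epsilon T)^m,\\
 E'&=i\gamma(0)\,(1+iT)^{k-m-1}(1+i\epsilon T)^{m-1}(a+ik\epsilon T).
\end{align*}
Thus $E'=i|E'|e^{i\vartheta}$, where
\begin{equation}
 \vartheta=(k-m-1)\tau+(m-1)\zeta+\arctan\kappa T,\qquad
 \kappa=k\epsilon/a .                                 \label{eq:theta}
\end{equation}
In particular $Y'=|E'|\cos\vartheta$, and
\begin{equation}
 J\equiv XY'-YX'=\gamma\,|E'|\cos(\vartheta-y)=\gamma^2y'
   \ge\frac{a\gamma^2}{1+T^2}>0 .                     \label{eq:J}
\end{equation}

\emph{Step 1: $\vartheta'>0$ wherever $\cos\vartheta<0$.}
The difference $\vartheta-y$ vanishes at $T=0$, and by \eqref{eq:J} it stays in
$(-\pi/2,\pi/2)$. As $y\ge0$, we have $\vartheta>-\pi/2$. So $\cos\vartheta<0$
requires $\vartheta>\pi/2$.

Let $m\ge1$. The sum of the first two terms in \eqref{eq:theta} is a convex
function of $\tau$ which vanishes at $\tau=0$. It is positive where
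$\vartheta>\pi/2$, because the third term is less than $\pi/2$. Its derivative
is therefore positive there. The third term is increasing, so $\vartheta'>0$.

Let $m<1$. From $k-m\le a\le k$ we get $\kappa\ge\epsilon$ and
$\epsilon/\kappa=a/k\ge1-m$. Hence
\[
 \frac{\kappa}{1+\kappa^2T^2}\ \ge\
 \frac{\epsilon}{\kappa}\,\frac{\epsilon}{1+\epsilon^2T^2}\ \ge\ (1-m)\,\zeta',
\]
and $\vartheta'\ge(k-m-1)\tau'>0$ everywhere.

\emph{Step 2: the phase $\chi=\arg(c+E)$ increases with $T$.}
With $V=Y'/J$ we have
\begin{equation}
 |c+E|^2\chi'=(c+X)Y'-YX'=J\,(1+cV).                  \label{eq:chi}
\end{equation}
Differentiating $V$ and using $X'Y''-Y'X''=|E'|^2\vartheta'$ gives
\begin{equation}
 V'=-\,Y\,|E'|^2\,\vartheta'/J^2 .                    \label{eq:V}
\end{equation}
At the origin $V=1/\gamma(0)>0$. For large $T$, $\gamma$ grows like $T^k$ and
$|E'|$ like $T^{k-1}$, so \eqref{eq:J} gives $V=O(T^{1-k})\to0$.

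If $V$ is negative somewhere, it therefore attains its minimum at an interior
point. There $\cos\vartheta<0$, so $\vartheta'>0$ by Step 1, and \eqref{eq:V}
forces $Y=0$. Then $V=1/X$ with $X<0$. This means that $y$ is an odd multiple
$\ell\pi$ of $\pi$, and that $V=-1/\gamma(\tau_\ell)$. We conclude that
$V\ge-1/c_*$ everywhere, and \eqref{eq:chi} gives $\chi'>0$.

\emph{Step 3: the coefficients.}
By the Lemma, $1+f$ has no zero in the closed disc. Hence
\[
 h=-k\ln(1-w)+m\ln(1-\rho w)+\ln(1+f),
\]
where the last two terms are analytic in the disc, continuous on its closure and
real on $[-1,1]$. Regard $\chi=\mathrm{Im}\,h(e^{i\theta})$ as a function of
$\theta=\pi-2\tau$. It tends to $k\pi/2$ as $\theta\to0$, vanishes at
$\theta=\pi$, and is decreasing by Step 2. The $h_q$ are its sine coefficients.
Integrating by parts,
\begin{equation}
 qh_q=\frac{2q}{\pi}\int_0^\pi\chi\,\sin q\theta\,d\theta
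     =\frac2\pi\int_0^\pi(1-\cos q\theta)
        \Bigl(-\frac{d\chi}{d\theta}\Bigr)d\theta .
\end{equation}
The weight $-d\chi/d\theta$ is non-negative and has integral $k\pi/2$. Therefore
$0\le qh_q\le2k$.
\end{proof}

Some hypothesis like \eqref{eq:C} is needed. Take $m=10$, $\rho=1/4$, $c=3$ and
$k\le2$. On the circle $\tau-\zeta\le\arcsin\rho$, so
$y\ge-10\arcsin(1/4)>-\pi$ and $\mathcal O$ is empty. Yet
$\lambda_3\to-45\rho^3/4$ as $k\to0$, so $\lambda_3<0$ for small $k$.

\subsection{Consequences for $H_q$ versus $q$}

With the values \eqref{eq:dictH}, hypothesis \eqref{eq:C} reads
$\nbar_2/\nbar_1>2/(1+\rho)$. It holds whenever $\nbar_2\ge2\nbar_1$, whichever
of $k_1,k_2$ is larger. The critical fraction is
\begin{equation}
 \alpha_H=\frac{c_*}{1+c_*},                          \label{eq:aH}
\end{equation}
with $\alpha_H=1$ for $k\le2$. For $\alpha\le\alpha_H$, eq.~\eqref{eq:bounds}
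bounds the cumulants at every order by those of the components:
\begin{equation}
 0<K_q^{(1)}\le K_q\le K_q^{(1)}+2K_q^{(2)} .
\end{equation}

The derivative of $\gamma$ has the sign of $k-m+m\epsilon^2+k\epsilon^2T^2$, so
$\gamma$ has at most one turning point, a minimum. Consequently
$c_*=\gamma(\tau_1)$ whenever $\gamma(\tau_1)\ge\gamma(0)$, in particular for
$m\le k$. One then has to solve only the equation $y(\tau_1)=\pi$. For $m=k>2$
it gives $\zeta=\pi/k$, and
\begin{equation}
 \frac{\alpha_H}{1-\alpha_H}
   =\left[\frac{1+\nbar_1/\nbar_2}{2\cos(\pi/k)}\right]^k .   \label{eq:equal}
\end{equation}

At large order $F_q\sim(1-\alpha)\,b_2^q\,\Gamma(k+q)/\Gamma(k)$, and
\eqref{eq:asym} becomes
\begin{equation}
 H_q=\frac{\Gamma(k)\,[1+O(1/q)]}{(1-\alpha)\,q^k}
     \Bigl[k-\sum_jw_j^{-q}+o(1)\Bigr].
\end{equation}
Above the threshold each pair of zeros gives an oscillation of period
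$2\pi/|\arg w_j|$ and envelope $q^{-k}|w_j|^{-q}$. Any damping seen at moderate
$q$ is thus temporary. Below the threshold the ratio of $H_q$ to its value for
component 2 alone tends to $1/(1-\alpha)$. The absence of oscillations therefore
does not mean that the soft component has become negligible.

Finally, every $H_q$ is positive at $\alpha_H$ and continuous in $\alpha$. The
order of the first negative moment thus diverges as $\alpha$ decreases to
$\alpha_H$, and no fixed range of $q$ can locate the threshold by its signs.

\section{Clan analysis of the total distribution}

\subsection{Finite multiplicities}

A MD with $P_0>0$ is infinitely divisible if and only if it is compound Poisson
\cite{Feller}, that is, if and only if all $W_q\ge0$. It then consists of a
Poisson number of independent clans, with mean $\bar N=-\ln P_0$, and a clan
contains $q$ particles with probability $W_q/\bar N$ \cite{GUrev}.

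We now use the values \eqref{eq:dictW}. By Theorem~\ref{th:osc}, clans never
exist for $c\in\mathcal O$. Theorem~\ref{th:pos} gives the following criterion.

\begin{theorem}\label{th:clan}
Let $\rho$ be given by \eqref{eq:dictW} and assume \eqref{eq:C}, which holds in
particular for $k_1\le k_2$. The total MD is infinitely divisible if and only if
$\alpha\le\alpha_W$, where $\alpha_W=1$ for $k\le2$ and otherwise
\begin{equation}
 \frac{\alpha_W}{1-\alpha_W}=c_*\,\frac{(1+b_1)^{m}}{(1+b_2)^{k}} .
                                                      \label{eq:aW}
\end{equation}
For $\alpha>\alpha_W$ the combinants change sign infinitely often.
\end{theorem}

For $\alpha\le\alpha_W$ the clan parameters of the total MD are
\begin{equation}
 \bar N=-\ln\bigl[\alpha e^{-\bar N_1}+(1-\alpha)e^{-\bar N_2}\bigr],\qquad
 \nbar_c=\ntot/\bar N,
\end{equation}
where $\bar N_i=k_i\ln(1+b_i)$. The lower bound in \eqref{eq:bounds} gives
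$W_q\ge W_q^{(1)}$. The total multiplicity is then distributed as that of a soft
event plus an independent Poisson number of additional clans.

For $k>2$ one has $\alpha_W<\alpha_H$ strictly. Indeed, at $\alpha=\alpha_H$ the
function $G$ has a non-real zero on the circle $|z-1|=1/b_2$. This zero lies
strictly inside $|z|<1+1/b_2$, which is the unit $w$-disc of the combinant
problem, so $\alpha_H>\alpha_W$ by the Lemma. This establishes the three regimes
listed in the Introduction.

\subsection{The KNO limit}

The MD \eqref{eq:G} is the Poisson transform of a mixture $\psi$ of two gamma
densities, with shapes $m,k$, scales $b_1,b_2$ and weights $\alpha,1-\alpha$.
Multiply both scales by $t$ and let $t\to\infty$. The distribution of $n/t$ then
converges to $\psi$, which is the KNO function up to a change of scale.

\begin{theorem}\label{th:kno}
Let $0<m\le k$ and $\rho=b_1/b_2<1$. The mixture $\psi$ is infinitely divisible
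for every $\alpha$ if $k\le2$, and for no $\alpha\in(0,1)$ if $k\ge m+2$. If
$2<k<m+2$, it is infinitely divisible if and only if
\begin{equation}
 \frac{\alpha}{1-\alpha}\le
 \Bigl(\frac{\rho}{\sin\delta_1}\Bigr)^k
 \Bigl(\frac{\cos\delta_1}{1-\rho}\Bigr)^{k-m},\qquad
 \delta_1=\frac{(k-2)\pi}{2m}.                        \label{eq:kno}
\end{equation}
\end{theorem}

\begin{proof}
If $\psi$ is infinitely divisible, so is its Poisson transform for every $t$.
The converse holds because limits of infinitely divisible laws are infinitely
divisible. Let $g$ have the parameters \eqref{eq:dictH}, so that the generating
function at scale $t$ is proportional to $g(w)$ with $w=tb_2(z-1)$. By
Theorem~\ref{th:clan} and the Lemma, this MD is infinitely divisible exactly
when $g$ has no zero in the disc $|w+tb_2|<1+tb_2$. These discs fill the
half-plane $\mathrm{Re}\,w<1$. So $\psi$ is infinitely divisible exactly when
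$g$ has no zero there.

In the coordinates \eqref{eq:angles} the upper half of this region is the
triangle $0<\delta<\tau<\pi/2$. The sine rule gives
\[
 |f|=c\,\frac{(1-\rho)^{k-m}}{\rho^k}\,
     \frac{\sin^k\delta}{\sin^m\tau\,\sin^{k-m}(\tau-\delta)} .
\]
We argue as in the Lemma. Only the lines \eqref{eq:level} with $0<\ell<k/2$ meet
the triangle, and each starts at $\delta=0$ with $f=0$. For $k\le2$ there is no
such line. For $k\ge m+2$ the line $\ell=1$ ends at $\delta=\tau=\pi/(k-m)$,
where $|f|\to\infty$, so it contains a zero for every $c$. For $2<k<m+2$ each
line ends at $\tau=\pi/2$, $\delta=(k-2\ell)\pi/(2m)$. There $|f|$ is
proportional to $\sin^k\delta/\cos^{k-m}\delta$, which is largest for $\ell=1$.
Requiring $|f|\le1$ at that point gives \eqref{eq:kno}.
\end{proof}

The case $k\le2$ is already covered by Kristiansen's theorem \cite{Kris}. For a
common shape $k>2$, eq.~\eqref{eq:kno} reduces to
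$\alpha/(1-\alpha)\le[\rho/\cos(\pi/k)]^k$. This settles infinite divisibility
for two-point scale mixtures of gamma distributions of any shape.

\section{The three scenarios and LHC data}

We apply eq.~\eqref{eq:aH} to option A of \cite{GU}, the one favoured there.
With $L=\ln\rs$ and $\rs$ in GeV, it is defined by
\begin{gather*}
 \nsoft=-5.54+4.72L,\qquad \ntot=3.01-0.474L+0.754L^2,\\
 \nsemi=2\nsoft,\qquad \asoft=2-\ntot/\nsoft,\qquad \ksoft=7 .
\end{gather*}
Hence $\rho=\ksemi/14$. Scenario 1 has $\ksemi=13$. Scenario 2 has
$\ktot^{-1}=-0.082+0.0512L$, and $\ksemi$ follows from the second factorial
moment:
\[
 (2-\asoft)^2(1+\ktot^{-1})=\tfrac87\,\asoft+4(1-\asoft)(1+\ksemi^{-1}).
\]
Scenario 3 has $\ksemi^{-1}=0.38-\sqrt{0.42/\ln(\rs/10)}$.\footnote{In the
preprint of \cite{GU} the square root covers only the logarithm. That gives
$\ksemi=5.5$ at 900 GeV, whereas the formula was fitted to the value 13. The
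form used here gives 13.4.} We also use Ghosh's fits \cite{Ghosh} to CMS data in
$|\eta|<2.4$. They have $(\nsoft,\nsemi)=(15.74,\,41.92)$ at 2.36 TeV and
$(15.06,\,46.86)$ at 7 TeV.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{lcccccccl}
\hline
 & $\rs$ (TeV) & $\ksoft$ & $\ksemi$ & $\rho$ & $\tau_1$ & $\alpha_H$
 & $\asoft$ & $H_q$\\
\hline
Scenario 1 & 14   & 7    & 13    & 0.929 & 0.500 & 0.026 & 0.30 & oscillate\\
Scenario 2 & 1.8  & 7    & 6.02  & 0.430 & 1.038 & 0.27  & 0.60 & oscillate\\
           & 5    & 7    & 4.09  & 0.292 & 1.194 & 0.45  & 0.45 & threshold\\
           & 14   & 7    & 3.03  & 0.217 & 1.325 & 0.68  & 0.30 & all positive\\
Scenario 3 & 1.8  & 7    & 10.46 & 0.747 & 0.675 & 0.08  & 0.60 & oscillate\\
           & 14   & 7    & 7.18  & 0.513 & 0.951 & 0.21  & 0.30 & oscillate\\
\hline
CMS fit    & 2.36 & 2.57 & 6.27  & 0.916 & 0.817 & 0.22  & 0.69 & oscillate\\
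           & 7    & 2.38 & 3.25  & 0.439 & 1.249 & 0.65  & 0.49 & all positive\\
\hline
\end{tabular}
\end{center}
\caption{Critical and actual fractions of soft events. In every row
$\gamma(\tau_1)>\gamma(0)$, so $c_*=\gamma(\tau_1)$. The entries are rounded and
can be checked by inserting $\tau_1$ in eq.~\eqref{eq:yg}.}\label{tab}
\end{table}

The results are in Table~\ref{tab}. The fraction $\asoft$ falls to $\alpha_H$ at
about 86 TeV in scenario 1, 23 TeV in scenario 3 and 5 TeV in scenario 2. The
function $\asoft(\rs)$ is the same in all three. The difference is entirely due
to KNO scaling violation in the semi-hard component, which raises $\alpha_H$. In
scenario 2 at 14 TeV all $H_q$ would remain positive even if two thirds of the
events were soft.

The central values of the CMS fits cross the threshold between 2.36 and 7 TeV.
At 0.9 TeV the same analysis \cite{Ghosh} has $\asoft=0.82$,
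$(\nsoft,\ksoft)=(14.78,\,2.44)$ and $(\nsemi,\ksemi)=(35.11,\,8.13)$. Here the
soft component has the longer tail, so the labels are exchanged and
\eqref{eq:C} fails. Theorem~\ref{th:osc} still applies: $c=0.22$ lies in
$I_{-1}\approx(0.04,\,2.2)$, and the $H_q$ oscillate.

Low orders can be misleading. For the 1.8 TeV parameters used in \cite{Dremin}
($k_1=k_2=7$, $\nbar_1=30$, $\nbar_2=61.6$, $\alpha=0.62$), the moments
$H_2,\dots,H_5$ are positive. Equation~\eqref{eq:equal} gives $\alpha_H=0.21$,
so infinitely many of the later ones are negative.

For the 7 TeV fit, eq.~\eqref{eq:dictW} gives $\rho=0.923$. Then
$\tan\tau_1=23.9$ and $\alpha_W=0.21$. Since $0.21<0.49<0.65$, this MD is in the
second regime: all its factorial cumulants are positive, and yet it has no clan
structure. The same is true of scenario 2 at 14 TeV. There \eqref{eq:dictW}
gives $\rho=0.882$ and $\tan\tau_1=65.1$, and the interval $I_1$ excludes clans
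for $\asoft>0.28$.

These statements concern the fitted distributions at their central values; we
have not propagated the fit uncertainties. The sign changes of the combinants
may begin at high order. They should not be identified with the low-order
oscillations that motivate a third component \cite{Zb}.

\section{Summary}

The correlation structure that was examined scenario by scenario in \cite{GU}
has been obtained here as a function of all five parameters of the
superposition. Apart from finitely many boundary values of the weight,
oscillations persist exactly when the weight lies in an explicit finite union of
intervals. Under hypothesis \eqref{eq:C} the alternative is complete: either all
orders are positive, or there are infinitely many sign changes. This gives the
critical fractions $\alpha_H$ and $\alpha_W$, and the closed formula
\eqref{eq:kno} in the KNO limit.

Two conclusions of \cite{GU} are modified. The oscillations end at a non-zero
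fraction of soft events, which is large in the scenario with strong KNO scaling
violation. The total MD can have a clan structure, and positivity of all its
$H_q$ is not sufficient for it.

When \eqref{eq:C} fails, finitely many negative orders can occur without a zero
in the disc, and we have not classified these cases. The corresponding problem
for three or more components is also left open.

\begin{thebibliography}{99}
\bibitem{Fug} C. Fuglesang, in \emph{Multiparticle Dynamics: Festschrift for
L\'eon Van Hove}, eds.\ A. Giovannini and W. Kittel (World Scientific, 1990).
\bibitem{GLU} A. Giovannini, S. Lupia and R. Ugoccioni, Phys.\ Lett.\ B 374
(1996) 231.
\bibitem{GU} A. Giovannini and R. Ugoccioni, Phys.\ Rev.\ D 59 (1999) 094020;
erratum D 69 (2004) 059903; hep-ph/9810446.
\bibitem{GVH} A. Giovannini and L. Van Hove, Z.\ Phys.\ C 30 (1986) 391.
\bibitem{CMS} CMS Collaboration, JHEP 01 (2011) 079; arXiv:1011.5531.
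\bibitem{Ghosh} P. Ghosh, Phys.\ Rev.\ D 85 (2012) 054017; arXiv:1202.4221,
Table III.
\bibitem{ALICE} ALICE Collaboration, Eur.\ Phys.\ J.\ C 77 (2017) 33;
arXiv:1509.07541.
\bibitem{MFN} H. R. Martins-Fontes and F. S. Navarra, arXiv:2506.17127.
\bibitem{Dremin} I. M. Dremin, hep-ph/0401013.
\bibitem{Zb} I. Zborovsk\'y, Eur.\ Phys.\ J.\ C 78 (2018) 816; arXiv:1811.11230.
\bibitem{RWW} M. Rybczy\'nski, G. Wilk and Z. W{\l}odarczyk, arXiv:1811.07197.
\bibitem{Flindt} C. Flindt et al., Proc.\ Natl.\ Acad.\ Sci.\ USA 106 (2009)
10116; arXiv:0901.0832.
\bibitem{Kambly} D. Kambly, C. Flindt and M. B\"uttiker, Phys.\ Rev.\ B 83
(2011) 075432; arXiv:1012.0750.
\bibitem{Steutel} F. W. Steutel, \emph{Preservation of Infinite Divisibility
under Mixing and Related Topics}, Mathematical Centre Tracts 33 (Amsterdam,
1970).
\bibitem{Kris} G. K. Kristiansen, Ann.\ Probab.\ 22 (1994) 442.
\bibitem{Nyq} H. Nyquist, Bell Syst.\ Tech.\ J.\ 11 (1932) 126.
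\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, vol.~I, 3rd ed.\ (Wiley, 1968), Section XII.2.
\bibitem{GUrev} A. Giovannini and R. Ugoccioni, Int.\ J.\ Mod.\ Phys.\ A 20
(2005) 3897; hep-ph/0405251.
\end{thebibliography}

\end{document}
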